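\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amscd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MLdeg}{MLdeg}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}

\title[Inequalities for Chern-Mather classes]{Logarithmic Gauss maps and Miyaoka-type inequalities for all Chern-Mather classes}
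\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a globally generated vector bundle contained in a logarithmic cotangent bundle, we prove that $c_k\leq c_1^k\leq k^kc_k$ on every movable $k$-dimensional cycle. This extends the Bogomolov-Miyaoka inequality from the second Chern class to all Chern classes, with a constant which is optimal up to a factor of $(k+1)/2$. It follows that the maximum likelihood (ML) degree and the ML bidegrees of a variety with arbitrary singularities agree, up to the factors $k^k$, with the multidegrees of its logarithmic Gauss map. We also bound all Chern-Mather numbers of a projective variety linearly by its polar degrees, and the degree of a smooth nondegenerate statistical model linearly by its ML degree.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The \emph{maximum likelihood (ML) degree} of a variety counts the critical points of a general likelihood function on it. It is the first term of the sequence of ML bidegrees of Huh and Sturmfels \cite{HS}. Extending a theorem of Huh \cite{Huh}, Maxim, Rodriguez, Wang and Wu \cite{MRWW} identified this sequence with the Chern-Mather class, for varieties with arbitrary singularities.

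It is natural to ask how strongly these numbers constrain the variety. For ML degree one, there is an answer in the form of the Horn uniformization \cite{Kap, Huh2}. In general, the ML bidegrees are degrees of the Chern classes $c_k$ of a globally generated vector bundle, and the size of the logarithmic Gauss map is measured by the powers $c_1^k$. For an arbitrary globally generated bundle, $c_k$ gives no upper bound for $c_1^k$. For bundles of one-forms and $k=2$, such a bound is the Bogomolov-Miyaoka-Yau inequality. In this paper we prove a bound for every $k$ (Theorem \ref{thm_main}). As a consequence, the Chern-Mather class of a very affine variety and the multidegrees of its Gauss map determine each other up to bounded factors (Theorem \ref{thm_ML}).

\medskip

Let $X$ be a smooth complex projective variety, and let $D\subset X$ be a simple normal crossing divisor, possibly empty. A $k$-dimensional cycle on $X$ is \emph{movable} if it is the general member of a family which covers $X$ (see Section \ref{sec:mov}). Examples are $X$ itself and complete intersections of general very ample divisors.

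\begin{theorem}\label{thm_main}
Let $F\subset \Omega^1_X(\log D)$ be a locally free, globally generated subsheaf of rank $r$, not necessarily saturated. Let $1\leq k\leq r$, and let $W$ be a movable $k$-dimensional cycle, or a product of $\dim X-k$ nef divisor classes. Then
\[
c_k(F)\cdot W\ \leq\ c_1(F)^k\cdot W\ \leq\ k^k\,c_k(F)\cdot W .
\]
Moreover, the same bounds hold with $c_1(F)^k$ replaced by any monomial of weighted degree $k$ in the Chern classes of $F$.
\end{theorem}

\begin{remark}
The first inequality is well known, and it holds for all nef bundles \cite{DPS}. For $k=2$, the second one goes back to Bogomolov \cite{Bog}. The sharp constant $3$ for surfaces is due to Miyaoka and Yau \cite{Mi1, Yau}; see \cite{Sak, Mi2} for logarithmic forms and \cite{Mi3} for $c_2$ in higher dimension. For $k=\dim X$, the closest earlier result is the theorem of Popa and Schnell \cite{PS} that a one-form on a variety of general type has a zero, together with its logarithmic version by Wei \cite{Wei}.

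We do not determine the optimal constant. By Example \ref{ex_ball} it is at least $(k+1)^{k-1}$, and $k^k$ exceeds this by a factor of at most $(k+1)/2$. Our proof uses the sections of $F$, and it does not apply when $F$ is only nef.
\end{remark}

Let $Z\subset(\C^*)^n$ be an irreducible closed subvariety of dimension $d\geq 1$. Its Chern-Mather class is obtained by applying MacPherson's transformation to the local Euler obstruction $Eu_Z$, extended by zero to $\bP^n$. We write it as
\[
c_{Ma}(Z)=\sum_{i=0}^d(-1)^{d-i}v_i[\bP^i]\in A_*(\bP^n).
\]
By \cite{MRWW}, $v_0$ is the number of critical points of a general master function $x_1^{w_1}\cdots x_n^{w_n}$ on $Z_{\rm reg}$. The \emph{logarithmic Gauss map}
\[
\gamma_Z\colon Z_{\rm reg}\longrightarrow \Gr(d,n)
\]
sends a point to its tangent space, translated to the identity of the torus. Let $\Gamma(Z)\subset\bP^n\times\Gr(d,n)$ be the closure of its graph. With $H$ the hyperplane class and $L$ the Pl\"ucker class, the \emph{multidegrees} of $\gamma_Z$ are
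\[
g_i=\int_{\Gamma(Z)}H^iL^{d-i},\qquad 0\leq i\leq d.
\]
Both $v_d$ and $g_d$ are equal to the degree of $Z$. Our first application compares the other terms.

\begin{theorem}\label{thm_ML}
For any irreducible closed subvariety $Z\subset(\C^*)^n$ of dimension $d$,
\[
v_i\ \leq\ g_i\ \leq\ (d-i)^{d-i}\,v_i,\qquad 0\leq i<d .
\]
\end{theorem}

The constants depend neither on $n$ nor on the singularities of $Z$. Taking $i=0$ gives a finiteness statement.

\begin{corollary}\label{cor_bounded}
If $v_0>0$, then $\gamma_Z$ is generically finite, and
\[
\deg(\gamma_Z)\cdot\deg\overline{\gamma_Z(Z_{\rm reg})}\leq d^dv_0.
\]
If moreover $Z$ is not contained in a translate of a proper subtorus, then $n\leq d(d^dv_0+d)$. Hence, for fixed $d$ and $v_0>0$, the Gauss images of all such varieties belong to finitely many algebraic families.
\end{corollary}

The second application concerns projective varieties, which need not carry any global one-forms. Let $V\subset\bP^N$ be irreducible of dimension $d\geq1$, and let $\widehat V$ be its Nash blowup. Let $J$ be the dual of the bundle of affine tangent spaces on $\widehat V$, which has rank $d+1$. Set
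\[
\delta_k=\int_{\widehat V}c_k(J)H^{d-k},\qquad e_k=\int_{\widehat V}c_1(J)^kH^{d-k}.
\]
The $\delta_k$ are the \emph{polar degrees} of $V$ \cite{Pie}, and their sum is the generic Euclidean distance degree \cite{DHOST}. The $e_k$ are the multidegrees of the projective Gauss map. A \emph{Chern-Mather number} of $V$ is the integral over $\widehat V$ of a monomial in $H$ and the Chern classes of the Nash tangent bundle.

\begin{theorem}\label{thm_proj}
For $1\leq k\leq d$, we have
\[
e_k\ \leq\ k^k\sum_{i=0}^k\binom{d+k-1}{k-i}\delta_i .
\]
Consequently, there is a constant $C_d$, depending only on $d$, such that every Chern-Mather number of $V$ has absolute value at most $C_d(\delta_0+\cdots+\delta_d)$. Furthermore,
\[
\vol\big(c_1(J)-(d-1)H\big)\leq d^d\delta_d .
\]
\end{theorem}

\begin{remark}
Suppose that $V$ is smooth, and let $\chi_i$ be the Euler characteristic of a general $i$-dimensional linear section, with $\chi_i=0$ for $i<0$. The class formula gives $\delta_i=(-1)^i(\chi_i-2\chi_{i-1}+\chi_{i-2})$. Thus all Chern numbers of a projective manifold are bounded linearly by the Euler characteristics of its linear sections. The last inequality says that, if $K_V+2H$ is big, then the dual variety is a hypersurface of degree at least $\vol(K_V+2H)/d^d$.
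\end{remark}

Finally, we turn to statistical models. Let $Y\subset(\C^*)^n$ be an irreducible closed subvariety of dimension $d\geq1$, and suppose that $Y^\circ=Y\setminus\{x_1+\cdots+x_n=1\}$ is nonempty. The extra coordinate $x_0=1-x_1-\cdots-x_n$ makes $Y^\circ$ a closed subvariety of $(\C^*)^{n+1}$. By \cite{MRWW}, the ML bidegrees $b_0,\dots,b_d$ of $Y$ are the numbers $v_i$ of $Y^\circ$, so Theorem \ref{thm_ML} applies to them. Here $b_0=\MLdeg(Y)$ and $b_d=\deg Y$. In the smooth case, the first bidegree controls all the others.

\begin{theorem}\label{thm_model}
Assume that $Y^\circ$ is smooth and that $Y$ is not contained in an affine hyperplane of $\C^n$. Then
\[
b_i\ \leq\ d^d\binom{n+1}{2}^{i}\MLdeg(Y),\qquad 0\leq i\leq d.
\]
In particular, for fixed $n$ and fixed ML degree, such varieties have bounded degree and belong to finitely many algebraic families.
\end{theorem}

For ML degree one, and without the smoothness assumption, the question of bounding the degree in terms of $n$ was raised in \cite{DMS}. The case of curves of ML degree one is studied in \cite{BM, ANO}.

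The proof of Theorem \ref{thm_main} builds on the idea of combining the Koszul complex of a one-form with Akizuki-Nakano vanishing, which is used by Zhang \cite{Zh} and by Hacon and Kov\'acs \cite{HK}. Here the Koszul complex is replaced by the Eagon-Northcott complex of several forms, restricted to the geometric generic member of a covering family. This complex fails to be exact at $c_k(F)\cdot W$ points. If $c_1(F)^k\cdot W$ is too large, a dimension count gives a divisor which is singular enough at these points to remove their contribution. A count of this kind also underlies Fern\'andez del Busto's proof of Bogomolov's instability theorem \cite{FdB}.

Section \ref{sec:2} collects the facts we need on movable cycles, Eagon-Northcott complexes and logarithmic vanishing. In Section \ref{sec:3} we prove Theorem \ref{thm_main}. Section \ref{sec:4} contains the proofs of the remaining results, followed by examples.

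\medskip

Varieties are irreducible, and they are defined over $\C$ unless another field is named. We identify vector bundles with locally free sheaves.

\section{Preliminaries}\label{sec:2}

\subsection{Movable cycles. Globally generated bundles}\label{sec:mov}
Let $X$ be a smooth projective variety. Consider a surjective, generically finite morphism $\pi\colon X'\to X$ from a smooth projective variety, and a surjective morphism $f\colon X'\to B$ with connected fibers onto a projective variety of dimension $\dim X-k$. We call $\pi_*[f^{-1}(b)]$, for general $b\in B$, a \emph{movable $k$-dimensional cycle}. A covering family with more parameters is brought to this form by cutting its parameter space with general hyperplanes.

Given very ample divisors $H_1,\dots,H_{\dim X-k}$, general pencils in them define a rational map to $(\bP^1)^{\dim X-k}$. Resolving this map and taking its Stein factorization shows that the product of the $H_j$ is numerically a positive multiple of a movable cycle. By homogeneity and continuity, a linear inequality which holds on all movable cycles also holds on all products of nef classes.

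\begin{lemma}\label{lem_gg}
Let $F$ be a globally generated vector bundle of rank $r$ on a smooth projective variety $X$ over an algebraically closed field of characteristic zero.
\begin{enumerate}
\item If $W$ is an effective $k$-cycle and $\lambda_1+\cdots+\lambda_s=k$, then
\[
0\leq c_k(F)\cdot W\leq c_{\lambda_1}(F)\cdots c_{\lambda_s}(F)\cdot W\leq c_1(F)^k\cdot W.
\]
\item If $k=\dim X\leq r$, then the scheme on which $r-k+1$ general sections of $F$ are linearly dependent is finite and reduced, and it has $\int_Xc_k(F)$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
By Pieri's rule, the successive differences in (1) are nonnegative combinations of Schur classes of $F$. These are pulled back from Schubert classes on a Grassmannian. Both assertions now follow from Kleiman's transversality theorem; see \cite[Examples 12.1.7 and 14.3.2]{Ful}.
\end{proof}

Recall that the volume of a divisor $L$ on a $k$-dimensional projective variety is $\vol(L)=\limsup_{l} k!\,h^0(lL)/l^k$. It is positive exactly when $L$ is big, and it equals $L^k$ when $L$ is nef.

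\subsection{Eagon-Northcott complexes}\label{sec:EN}
Let $E$ be a vector bundle of any rank on a variety over a field of characteristic zero. Let $\sigma=(\sigma_1,\dots,\sigma_m)$ be global sections of $E$, and fix $k\geq1$. Let $R_j$ be the space of homogeneous polynomials of degree $j$ in $y_1,\dots,y_m$. Define a complex $\cC^\bullet(E,\sigma)$ in degrees $0,\dots,k$ by
\[
\cC^p=R_{k-1-p}\otimes\Lambda^pE\quad(0\leq p<k),\qquad \cC^k=\Lambda^{k-1+m}E.
\]
The last differential is $\omega\mapsto\sigma_1\wedge\cdots\wedge\sigma_m\wedge\omega$, and the others are
\[
g\otimes\omega\longmapsto\sum_{i=1}^m\frac{\partial g}{\partial y_i}\otimes(\sigma_i\wedge\omega).
\]
The construction commutes with pullback. A sheaf map $\phi\colon F\to E$ between vector bundles induces a map of complexes $\cC^\bullet(F,\sigma)\to\cC^\bullet(E,\phi(\sigma))$.

\begin{proposition}[Eagon-Northcott; see {\cite[Appendix B.2]{Laz}}]\label{prop_EN}
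Let $F$ be a vector bundle of rank $k-1+m$ on a smooth variety of dimension $k$. Suppose that the zero scheme $S$ of $\sigma_1\wedge\cdots\wedge\sigma_m$ is finite or empty. Then $\cC^\bullet(F,\sigma)$ is exact in degrees less than $k$, and its cohomology in degree $k$ is $(\det F)|_S$.
\end{proposition}

\subsection{Logarithmic forms. Vanishing}\label{sec:van}
Let $\bK$ be an algebraically closed extension of $\C$ of finite transcendence degree. Let $W$ be a smooth projective $\bK$-variety of dimension $k$, with a simple normal crossing divisor $D$. Besides the usual sheaf $\Omega^1_{W/\bK}(\log D)$, we use the sheaf $\Omega^1_{W/\C}(\log D)$ of absolute logarithmic forms. It is generated by $\Omega^1_{W/\C}$ and the forms $dx/x$, where $x$ is a local equation of a component of $D$. It is locally free, and it fits into an exact sequence
\begin{equation}\label{eq_abs}
0\longrightarrow\Omega^1_{\bK/\C}\otimes_\bK\cO_W\longrightarrow\Omega^1_{W/\C}(\log D)\longrightarrow\Omega^1_{W/\bK}(\log D)\longrightarrow0,
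\end{equation}
whose first term is a trivial bundle. Let $(W',D')$ be another such pair, and let $\nu\colon W'\to W$ be a birational $\bK$-morphism with $\nu^{-1}(D)\subset D'$. Then pullback of forms gives an injective sheaf map
\begin{equation}\label{eq_pull}
\nu^*\Omega^1_{W/\C}(\log D)\longrightarrow\Omega^1_{W'/\C}(\log D').
\end{equation}

We need the following form of the Akizuki-Nakano theorem, which comes from the work of Esnault and Viehweg \cite{EV}. It is the Serre dual of the case $G=D$ of \cite[Theorem 2.1.1]{AMPW}, and it holds over $\bK$ by the Lefschetz principle.

\begin{theorem}\label{thm_van}
Let $L$ be an integral divisor on $W$, and let $N$ be a $\bQ$-divisor supported on $D$ such that $L-N$ is ample. Then
\[
H^q\big(W,\Omega^a_{W/\bK}(\log D)\otimes\cO_W(\lfloor N\rfloor-L)\big)=0\qquad\text{for }a+q<k.
\]
\end{theorem}

By \eqref{eq_abs}, the $p$-th exterior power of $\Omega^1_{W/\C}(\log D)$ has a filtration whose quotients are direct sums of copies of $\Omega^a_{W/\bK}(\log D)$ with $a\leq p$. This gives the version that we will use.

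\begin{corollary}\label{cor_van}
Under the same assumptions,
\[
H^q\big(W,\Lambda^p\Omega^1_{W/\C}(\log D)\otimes\cO_W(\lfloor N\rfloor-L)\big)=0\qquad\text{for }p+q<k.
\]
\end{corollary}

\section{Degeneracy loci and logarithmic vanishing}\label{sec:3}

We deduce Theorem \ref{thm_main} from a lower bound for the number of points at which logarithmic forms become dependent. The first step measures how far the pullback of a resolution is from being exact.

\begin{lemma}\label{lem_zero}
Let $W$ be a smooth $\bK$-variety of dimension $k\geq1$, and let $S\subset W$ be a finite subscheme with ideal $\cI$. Let $\cC^\bullet$ be a complex of vector bundles in degrees $0,\dots,k$, which is exact in degrees less than $k$ and whose cohomology in degree $k$ is annihilated by $\cI$. Let $\nu\colon W'\to W$ be a birational morphism from a smooth variety such that $\cI\cdot\cO_{W'}=\cO_{W'}(-G)$ for a divisor $G$. Then, for any line bundle $P$ on $W'$, the natural map
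\[
\bH^*\big(W',\nu^*\cC^\bullet\otimes P(-kG)\big)\longrightarrow\bH^*\big(W',\nu^*\cC^\bullet\otimes P\big)
\]
is zero.
\end{lemma}

\begin{proof}
Put $\cK_j=\nu^*\cC^\bullet\otimes P(-jG)$. We first show that each inclusion $\cK_{j+1}\to\cK_j$ is zero on cohomology sheaves. Over an affine open set $U\subset W$, the complex $\cC^\bullet$ is a projective resolution of a module annihilated by $\cI(U)$. Hence multiplication by any $h\in\cI(U)$ is homotopic to zero, and it remains so after pullback. Near any point of $\nu^{-1}(U)$, one such $h$ generates $\cO_{W'}(-G)$. There the inclusion $\cK_{j+1}\to\cK_j$ is identified with multiplication by $h$ on $\nu^*\cC^\bullet$, which proves the claim.

Let $\Fil_s\bH^*(\cK_j)$ be the image of $\bH^*(\tau_{\leq s}\cK_j)$, where $\tau$ is the canonical truncation. Then $\Fil_k$ is the whole group. The sheaf $\mathcal H^0(\cK_j)$ is a torsion subsheaf of a vector bundle, so it vanishes, and $\Fil_0=0$. Consider the exact sequence
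\[
\bH^*(\tau_{\leq s-1}\cK_j)\longrightarrow\bH^*(\tau_{\leq s}\cK_j)\longrightarrow\bH^*\big(\mathcal H^s(\cK_j)[-s]\big).
\]
By the claim, a class coming from $\tau_{\leq s}\cK_{j+1}$ maps to zero in the last group. Thus $\cK_{j+1}\to\cK_j$ sends $\Fil_s$ into $\Fil_{s-1}$. The composite $\cK_k\to\cK_0$ therefore sends $\Fil_k$ into $\Fil_0=0$.
\end{proof}

\begin{proposition}\label{prop_key}
Let $(W,D)$ be as in Section \ref{sec:van}, with $\dim W=k\geq1$. Let $F\subset\Omega^1_{W/\C}(\log D)$ be a locally free subsheaf of rank $r\geq k$. Let $\sigma_1,\dots,\sigma_m$ be global sections of $F$, where $m=r-k+1$. Suppose that the zero scheme $S$ of $\sigma_1\wedge\cdots\wedge\sigma_m\in H^0(W,\Lambda^mF)$ is finite and reduced, possibly empty. Then
\[
\vol(\det F)\leq k^k\,|S|.
\]
\end{proposition}

\begin{proof}
Write $\det F=\cO_W(L)$, and suppose that $\vol(L)>k^k|S|$. Let $\mu\colon W_1\to W$ be the blowup of $S$, with exceptional divisor $G_1$. Vanishing to order $kl$ along $S$ imposes at most
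\[
|S|\binom{kl+k-1}{k}=k^k|S|\frac{l^k}{k!}+O(l^{k-1})
\]
conditions on the sections of $lL$. Hence $\mu^*L-kG_1$ is big. By Kodaira's lemma,
\[
\mu^*L-kG_1\sim_\bQ A_1+N_1
\]
for an ample $\bQ$-divisor $A_1$ and an effective $\bQ$-divisor $N_1$.

Choose a composition $\rho\colon W'\to W_1$ of blowups with smooth centers such that the exceptional locus and the preimages of $N_1$, $G_1$ and $D$ together form a simple normal crossing divisor $D'$. There is an effective $\rho$-exceptional $\bQ$-divisor $N_2$ such that $\rho^*A_1-N_2$ is ample. Set
\[
\nu=\mu\circ\rho,\qquad G=\rho^*G_1,\qquad N=kG+\rho^*N_1+N_2 .
\]
Then $N$ is supported on $D'$, the divisor $\nu^*L-N$ is ample, and $\lfloor N\rfloor\geq kG$.

Let $P=\cO_{W'}(\lfloor N\rfloor-\nu^*L)$ and $E=\Omega^1_{W'/\C}(\log D')$. By \eqref{eq_pull}, there is an injective map $\phi\colon\nu^*F\to E$. It induces a map between the complexes
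\[
\cK=\nu^*\cC^\bullet(F,\sigma)\otimes P\qquad\text{and}\qquad\cK'=\cC^\bullet\big(E,\phi(\nu^*\sigma)\big)\otimes P.
\]
Their terms in degree $k$ are $\cO_{W'}(\lfloor N\rfloor)$ and $\Lambda^rE\otimes P$, respectively. The inclusions of these last terms give a commutative diagram
\[
\begin{CD}
H^0\big(\cO_{W'}(\lfloor N\rfloor-kG)\big) @>>> H^0\big(\cO_{W'}(\lfloor N\rfloor)\big) @>>> H^0(\Lambda^rE\otimes P)\\
@VVV @VVV @VV{\beta}V\\
\bH^k\big(\cK(-kG)\big) @>{\alpha}>> \bH^k(\cK) @>>> \bH^k(\cK').
\end{CD}
\]
The group in the upper left corner is nonzero, since $\lfloor N\rfloor\geq kG$. Both maps in the top row are injective, the second one because $\Lambda^r\phi$ is injective. By Proposition \ref{prop_EN} and Lemma \ref{lem_zero}, we have $\alpha=0$. It follows that $\beta$ has a nonzero kernel.

On the other hand, the kernel of $\beta$ is a quotient of the $(k-1)$-st hypercohomology group of the complex obtained from $\cK'$ by deleting its last term. That group is filtered by subquotients of
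\[
R_{k-1-p}\otimes H^{k-1-p}(W',\Lambda^pE\otimes P),\qquad 0\leq p\leq k-1,
\]
all of which vanish by Corollary \ref{cor_van}. So $\beta$ is injective, a contradiction.
\end{proof}

\begin{remark}
The field $\bK$ is needed when $k<\dim X$. On a single fiber $W$ of a family, the restricted cotangent bundle of the total space is an extension of $\Omega^1_W$ by a trivial bundle. Such an extension need not prolong to forms with logarithmic poles along $D'$. Over $\bK$, the divisor $D'$ moves with the family, and the prolongation is provided by \eqref{eq_pull}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Section \ref{sec:mov} and Lemma \ref{lem_gg}(1), it suffices to prove that $c_1(F)^k\cdot W\leq k^kc_k(F)\cdot W$ for a movable cycle $W$. Let $W$ be defined by $\pi\colon X'\to X$ and $f\colon X'\to B$. After blowing up $X'$, we may assume that $\pi^{-1}(D)$ is a simple normal crossing divisor. Since $\pi$ is generically \'etale, $\pi^*F$ is a subsheaf of $\Omega^1_{X'}(\log\pi^{-1}(D))$. By the projection formula, we may thus assume that $X'=X$.

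Let $\bK$ be an algebraic closure of the function field of $B$, and let $W_\bK$ be the geometric generic fiber of $f$. By generic smoothness, it is a smooth projective $\bK$-variety of dimension $k$, on which $D$ induces a simple normal crossing divisor $D_\bK$. The morphism $W_\bK\to X$ is a limit of \'etale morphisms. Hence it is flat, and it pulls $\Omega^1_X(\log D)$ back to $\Omega^1_{W_\bK/\C}(\log D_\bK)$. So the pullback $F_\bK$ of $F$ is a globally generated, locally free subsheaf of the latter.

By Lemma \ref{lem_gg}(2), we can apply Proposition \ref{prop_key} to $r-k+1$ general sections of $F_\bK$. As $\det F_\bK$ is nef, we obtain
\[
\int_{W_\bK}c_1(F_\bK)^k=\vol(\det F_\bK)\leq k^k\int_{W_\bK}c_k(F_\bK).
\]
These two integrals are equal to the corresponding intersection numbers on a general closed fiber of $f$, and the theorem follows.
\end{proof}

\section{Applications and Examples}\label{sec:4}

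We begin with very affine varieties. Let $\mathfrak X(Z)\subset\bP^n\times\bP^n$ be the closure of the set of pairs $(z,w)\in Z_{\rm reg}\times\C^n$ such that $\sum_jw_j\,d\log x_j$ vanishes on $T_zZ$. The result of \cite{MRWW} that we use is the formula
\begin{equation}\label{eq_MRWW}
[\mathfrak X(Z)]=\sum_{i=0}^dv_i[\bP^i\times\bP^{n-i}].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_ML}]
Choose a resolution $X\to\Gamma(Z)$ such that the preimage $D$ of $\bP^n\setminus(\C^*)^n$ is a simple normal crossing divisor. Let $F$ be the pullback to $X$ of the dual of the tautological subbundle on $\Gr(d,n)$. Then $c_1(F)=L$, and there is an exact sequence of vector bundles
\[
0\longrightarrow M\longrightarrow\cO_X^{\oplus n}\longrightarrow F\longrightarrow0.
\]
The forms $d\log x_1,\dots,d\log x_n$ define a map $\cO_X^{\oplus n}\to\Omega^1_X(\log D)$. At a general point its kernel is the fiber of $M$, by the definition of $\gamma_Z$. Since the target is torsion free, the map factors through an injection $F\to\Omega^1_X(\log D)$. So Theorem \ref{thm_main} applies to $F$.

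The fiberwise closure of the total space of $M$ in $X\times\bP^n$ maps birationally onto $\mathfrak X(Z)$. It is the zero scheme of a regular section of $F\boxtimes\cO(1)$. Its class is therefore $\sum_jc_j(F)h^{d-j}$, where $h$ is the hyperplane class of the second factor. Intersecting with $H^ih^{n-i}$ and using \eqref{eq_MRWW}, we get
\[
v_i=\int_Xc_{d-i}(F)H^i,\qquad\text{while}\qquad g_i=\int_Xc_1(F)^{d-i}H^i.
\]
Since $H$ is nef, it remains to take $k=d-i$ and $W=H^i$ in Theorem \ref{thm_main}.
\end{proof}

\begin{remark}
The class $H^i$ may be replaced by any product of nef classes on $X$, for instance by classes coming from another toric compactification. The construction of $F$ also applies to subvarieties of abelian and semiabelian varieties, with the invariant one-forms in place of the $d\log x_j$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor_bounded}]
Since $g_0\geq v_0>0$, the map $\gamma_Z$ is generically finite, and $g_0$ is the product of the two degrees in the statement. This proves the first assertion.

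Suppose that $Z$ is not contained in a translate of a proper subtorus. Then the forms $d\log x_j$ are linearly independent on $Z$. Indeed, their residues along $D$ are integers. A linear relation would therefore give a nontrivial monomial without zeros or poles on $X$, which must be constant.

Let $s$ be the dimension of the span of the Pl\"ucker coordinates on the Gauss image. A $d$-dimensional variety which spans $\bP^{s-1}$ has degree at least $s-d$, so $s\leq g_0+d$. Choose $d$ of the forms $d\log x_j$ which are a basis at the generic point. By Cramer's rule, the $d$ coefficients of any $d\log x_j$ in this basis are, up to sign, zero or Pl\"ucker coordinates divided by a fixed one. Hence $n\leq ds\leq d(d^dv_0+d)$. Finally, subvarieties of bounded degree in finitely many Grassmannians are parametrized by finitely many Chow varieties.
\end{proof}

For projective varieties, we produce logarithmic forms by removing hyperplanes.

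\begin{proof}[Proof of Theorem \ref{thm_proj}]
Let $X\to\widehat V$ be a resolution, and keep the names $J$ and $H$ for their pullbacks. Let $F_0\subset\Omega^1_X$ be the subsheaf generated locally by the differentials of the affine coordinates of $\bP^N$. It is the pullback of the dual of the Nash tangent bundle, and there is an exact sequence
\[
0\longrightarrow F_0\longrightarrow J(-H)\longrightarrow\cO_X\longrightarrow0.
\]

Let $s_1,\dots,s_m$ be general linear forms, with divisors $D_1,\dots,D_m$ on $X$. By Bertini's theorem, $D=\sum D_j$ has simple normal crossings. Near a point $x$, each $D_j$ through $x$ is defined by an affine linear function $f_j$, and $df_j$ is a section of $F_0$. These differentials are independent in the fiber of $\Omega^1_X$ at $x$, so they are part of a local frame of $F_0$. Replacing them by the forms $df_j/f_j$ gives a frame of the sheaf
\[
F_m=F_0+\sum_j\cO_X\frac{df_j}{f_j}\subset\Omega^1_X(\log D).
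\]
Thus $F_m$ is locally free of rank $d$, and residues identify $F_m/F_0$ with $\bigoplus_j\cO_{D_j}$. It follows that
\begin{equation}\label{eq_Fm}
c(F_m)=\frac{c(J(-H))}{(1-H)^m}=\sum_{i}c_i(J)(1-H)^{d+1-i-m}.
\end{equation}

First take $m=2d+1$. The bundle $J$ has rank $d+1$ and is generated by the linear forms, so it is generated by $s_1,\dots,s_m$. Hence these forms have no common zero on $X$, and where $s_l\neq0$ the differentials $d(s_j/s_l)$ generate $F_0$. Therefore the global sections $d\log(s_j/s_l)$ generate $F_m$. By \eqref{eq_Fm},
\[
c_1(F_m)=c_1(J)+dH,\qquad c_k(F_m)=\sum_{i=0}^k\binom{d+k-1}{k-i}c_i(J)H^{k-i}.
\]
Since $c_1(J)$ and $H$ are nef, we have $e_k\leq\int_Xc_1(F_m)^kH^{d-k}$. The first assertion now follows from Theorem \ref{thm_main} with $W=H^{d-k}$.

Every Chern-Mather number is an integer combination of the numbers
\[
\int_Xc_{\lambda_1}(J)\cdots c_{\lambda_s}(J)H^{d-k},\qquad k=\lambda_1+\cdots+\lambda_s\leq d,
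\]
with coefficients bounded in terms of $d$. By Lemma \ref{lem_gg}(1), such a number lies between $0$ and $e_k$, where $e_0=\delta_0$. This gives the second assertion.

Finally, take $m=2$. By \eqref{eq_Fm}, we have $c_1(F_2)=c_1(J)-(d-1)H$ and $\int_Xc_d(F_2)=\delta_d$. The section $d\log(s_1/s_2)$ of $F_2$ has no zeros on $D$, because its residues are nonzero. On $X\setminus D_2$, the forms $d(s/s_2)$ with $s$ linear generate $F_0$. So, for general $s_1$, the zero scheme of our section is finite and reduced. It then has $\delta_d$ points, and Proposition \ref{prop_key} with $\bK=\C$ gives the last assertion.
\end{proof}

The remaining ingredient for Theorem \ref{thm_model} is the next lemma. Its proof is the Wronskian argument for vanishing sums of units (see \cite{BrM}), carried out in several variables. We use two theorems of Campana and P\u aun \cite{CP} on a smooth projective variety $X$ with a simple normal crossing divisor $D$:
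\begin{enumerate}
\item[(a)] If a tensor power of $\Omega^1_X(\log D)$ contains a big line bundle, then $K_X+D$ is big.
\item[(b)] If $K_X+D$ is pseudoeffective, then so is the first Chern class of every torsion free quotient of $\Omega^1_X(\log D)$.
\end{enumerate}

\begin{lemma}\label{lem_wronskian}
Let $X\to\bP^n$ be a morphism which is generically finite onto its image, and whose image is not contained in a hyperplane. Suppose that $D$ contains the preimages of $n+2$ hyperplanes in general position. Then $K_X+D$ is big, and
\[
\binom{n+1}{2}(K_X+D)-H
\]
is pseudoeffective, where $H$ is the pullback of the hyperplane class.
\end{lemma}

\begin{proof}
Let $p_0,\dots,p_{n+1}$ be the sections of $\cO_X(H)$ defined by the hyperplanes. Any $n+1$ of them form a basis of the space of linear forms. Locally, trivialize $\cO_X(H)$ and choose coordinates adapted to $D$. Let $\partial_1,\dots,\partial_d$ be the resulting frame of commuting logarithmic vector fields, and put $p=(p_0,\dots,p_n)$.

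Let $U_j$ be the span of the vectors $\partial^Ip$ with $|I|\leq j$ over the function field of $X$, and let $U_{-1}=0$. If $U_j=U_{j+1}$, then $U_j$ is stable under all derivations, so it is defined over $\C$. As it contains $p$, whose entries are linearly independent, it then has dimension $n+1$. Thus the numbers $r_j=\dim U_j/U_{j-1}$ are positive until their sum reaches $n+1$, and
\[
l:=\sum_jjr_j\leq\binom{n+1}{2}.
\]

Consider the determinants with rows $\partial^Ip$ in which exactly $r_j$ rows have order $|I|=j$, for each $j$. They are not all zero. A change of the frame or of the trivialization acts on a row of order $j$ as on $\Sym^j\Omega^1_X(\log D)\otimes\cO_X(H)$, up to a vector in $U_{j-1}$. This error does not affect the determinants, since $\dim U_{j-1}$ of the other rows already lie in $U_{j-1}$. Hence the determinants are the coefficients of a nonzero global section $w$ of
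\[
\Big(\bigotimes_j\Lambda^{r_j}\Sym^j\Omega^1_X(\log D)\Big)\otimes\cO_X\big((n+1)H\big).
\]

Each $p_b$ vanishes only on $D$, so it divides all of its logarithmic derivatives. Thus $p_0\cdots p_n$ divides $w$. Using any other $n+1$ of the sections changes $w$ by a nonzero constant. At each point some $p_b$ is a unit, and we conclude that $p_0\cdots p_{n+1}$ divides $w$. The quotient gives an inclusion
\[
\cO_X(H)\subset\Omega^1_X(\log D)^{\otimes l}.
\]

By (a), $K_X+D$ is big. Let $\xi$ be a movable curve class. By (b), every subsheaf of $\Omega^1_X(\log D)$ has $\xi$-degree, and hence $\xi$-slope, at most $(K_X+D)\cdot\xi$. The maximal slope with respect to $\xi$ is additive under tensor products \cite{GKP}. Therefore
\[
H\cdot\xi\leq l\,(K_X+D)\cdot\xi\leq\binom{n+1}{2}(K_X+D)\cdot\xi .
\]
The lemma follows, because a divisor with nonnegative degree on all movable curve classes is pseudoeffective \cite{BDPP}.
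\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_model}]
Apply the construction in the proof of Theorem \ref{thm_ML} to $Z=Y^\circ\subset(\C^*)^{n+1}$. Since $Y^\circ$ is smooth, we can arrange that $X\setminus D=Y^\circ$. Along each component of $D$, one of the functions $x_0,\dots,x_n$ has a zero or a pole. So, for general $u$, the form $\sum_ju_j\,d\log x_j$ has nonzero residue along every component, and as a section of $\Omega^1_X(\log D)$ it has no zeros on $D$. On $Y^\circ$ the forms $d\log x_j$ generate the cotangent bundle, so the zero scheme is reduced. It consists of $\MLdeg(Y)$ points. Proposition \ref{prop_key}, applied to the whole sheaf $\Omega^1_X(\log D)$, gives
\begin{equation}\label{eq_vol}
\vol(K_X+D)\leq d^d\MLdeg(Y).
\end{equation}

Put $t=\binom{n+1}{2}$. The class $K_X+D-L$ is effective, because $F\subset\Omega^1_X(\log D)$ has rank $d$. The class $K_X+D-H/t$ is pseudoeffective by Lemma \ref{lem_wronskian}, applied to the hyperplanes $x_j=0$ for $0\leq j\leq n$ and the hyperplane at infinity. The positive intersection product of \cite{BFJ} is increasing in each variable, agrees with the usual product on nef classes, and computes the volume. Therefore
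\[
\int_X(H/t)^iL^{d-i}\leq\vol(K_X+D).
\]
Together with Theorem \ref{thm_ML} and \eqref{eq_vol}, this yields $b_i\leq g_i\leq t^id^d\MLdeg(Y)$. The case $i=d$ bounds the degree of the closure of $Y$ in $\bP^n$, which therefore belongs to one of finitely many Chow varieties.
\end{proof}

We end with examples which illustrate the constants and the hypotheses.

\begin{ex}[Independence models and linear models]
If $Z$ is a hypersurface in a translate of a subtorus, then $F$ is the quotient of a trivial bundle by a line bundle. Hence $c_k(F)=c_1(F)^k$ and $v_i=g_i$. This applies to the model of $d$ independent binary variables with success probabilities $\theta_1,\dots,\theta_d$. Its Gauss map is $\theta\mapsto(1:\theta_1:\cdots:\theta_d)\in\bP^d$, while $H$ is the Segre class of $(\bP^1)^d$. Thus
\[
b_i=g_i=i!\binom di,
\]
which is the formula suggested by the computations in \cite{MRWW}.

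If $Z$ is the complement of $n+1$ general hyperplanes in $\bP^d$, with $n>d$, then $c(F)=(1-H)^{d-n}$. So
\[
v_i=\binom{n-i-1}{d-i},\qquad g_i=(n-d)^{d-i},
\]
and $g_i/v_i$ tends to $(d-i)!$ as $n$ grows.
\end{ex}

\begin{ex}[Ball quotients]\label{ex_ball}
In every dimension $k$, there is a compact ball quotient $X$ whose Albanese map is an immersion (see \cite{LIP}). Then $F=\Omega^1_X$ is globally generated. By Hirzebruch proportionality,
\[
\int_Xc_1(F)^k=(k+1)^{k-1}\int_Xc_k(F)>0.
\]
So the constant in Theorem \ref{thm_main} cannot be less than $(k+1)^{k-1}$. Taking products with abelian varieties shows the same when $k<\dim X$.
\end{ex}

\begin{ex}[The cone over a Segre threefold]
Translate the affine cone over $V=\bP^1\times\bP^2\subset\bP^5$ so that its vertex is $(1,\dots,1)$, and let $Z$ be its intersection with $(\C^*)^6$. Near the vertex, we may take $X$ to be the blowup of that point. The exceptional divisor $W$ is isomorphic to $V$, and $F|_W=J$. The dual variety of $V$ is not a hypersurface, and $\det J=\cO(2,1)$. Hence
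\[
c_3(F)\cdot W=0,\qquad c_1(F)^3\cdot W=6.
\]
Thus Theorem \ref{thm_main} fails for cycles which are not movable, and for globally generated bundles which do not consist of one-forms. The example also shows that $e_k$ cannot be bounded by a multiple of $\delta_k$ alone in Theorem \ref{thm_proj}.
\end{ex}

\begin{ex}[Horn curves]
Let $(\alpha_j,\beta_j)$, $1\leq j\leq s$, be pairwise nonproportional integer vectors with sum zero, where $s\geq3$. Let $Z\subset(\C^*)^2$ be the curve parametrized by
\[
x_1=\prod_j(\alpha_jw_1+\beta_jw_2)^{\alpha_j},\qquad x_2=\prod_j(\alpha_jw_1+\beta_jw_2)^{\beta_j},\qquad(w_1:w_2)\in\bP^1.
\]
This parametrization is inverse to the Gauss map \cite{Kap}, so $v_0=g_0=1$. However, $X=\bP^1$ and $D$ consists of $s$ points, so $\deg(K_X+D)=s-2$ is unbounded. Thus \eqref{eq_vol} fails for singular varieties. For them the ML degree controls $\det F$ and not the log canonical class, which is why Theorem \ref{thm_main} has to allow subsheaves that are not saturated.
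\end{ex}

\begin{thebibliography}{99}

\bibitem{ANO} C. Am\'endola, V. D. Nguyen, J. Oldekop, \emph{One-dimensional discrete models of maximum likelihood degree one}, arXiv:2507.18686.

\bibitem{AMPW} D. Arapura, K. Matsuki, D. Patel, J. W{\l}odarczyk, \emph{A Kawamata-Viehweg type formulation of the logarithmic Akizuki-Nakano vanishing theorem}, arXiv:1806.01137.

\bibitem{BM} A. Bik, O. Marigliano, \emph{Classifying one-dimensional discrete models with maximum likelihood degree one}, arXiv:2205.09547.

\bibitem{Bog} F. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. 13 (1979).

\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem{BFJ} S. Boucksom, C. Favre, M. Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).

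\bibitem{BrM} W. D. Brownawell, D. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. 100 (1986).

\bibitem{CP} F. Campana, M. P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).

\bibitem{DPS} J.-P. Demailly, T. Peternell, M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994).

\bibitem{DHOST} J. Draisma, E. Horobe\c t, G. Ottaviani, B. Sturmfels, R. Thomas, \emph{The Euclidean distance degree of an algebraic variety}, Found. Comput. Math. 16 (2016).

\bibitem{DMS} E. Duarte, O. Marigliano, B. Sturmfels, \emph{Discrete statistical models with rational maximum likelihood estimator}, Bernoulli 27 (2021).

\bibitem{EV} H. Esnault, E. Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem{FdB} G. Fern\'andez del Busto, \emph{Bogomolov instability and Kawamata-Viehweg vanishing}, J. Algebraic Geom. 4 (1995).

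\bibitem{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{GKP} D. Greb, S. Kebekus, T. Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016).

\bibitem{HK} C. Hacon, S. Kov\'acs, \emph{Holomorphic one-forms on varieties of general type}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem{Huh} J. Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. 149 (2013).

\bibitem{Huh2} J. Huh, \emph{Varieties with maximum likelihood degree one}, J. Algebr. Stat. 5 (2014).

\bibitem{HS} J. Huh, B. Sturmfels, \emph{Likelihood geometry}, in: Combinatorial algebraic geometry, Lecture Notes in Math. 2108, Springer, 2014.

\bibitem{Kap} M. Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. 290 (1991).

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

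\bibitem{LIP} C. Llosa Isenrich, P. Py, \emph{Subgroups of hyperbolic groups, finiteness properties and complex hyperbolic lattices}, Invent. Math. 235 (2024).

\bibitem{MRWW} L. Maxim, J. I. Rodriguez, B. Wang, L. Wu, \emph{Logarithmic cotangent bundles, Chern-Mather classes, and the Huh-Sturmfels involution conjecture}, Comm. Pure Appl. Math. 77 (2024).

\bibitem{Mi1} Y. Miyaoka, \emph{On the Chern numbers of surfaces of general type}, Invent. Math. 42 (1977).

\bibitem{Mi2} Y. Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984).

\bibitem{Mi3} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, in: Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10, 1987.

\bibitem{Pie} R. Piene, \emph{Polar classes of singular varieties}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem{PS} M. Popa, C. Schnell, \emph{Kodaira dimension and zeros of holomorphic one-forms}, Ann. of Math. 179 (2014).

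\bibitem{Sak} F. Sakai, \emph{Semi-stable curves on algebraic surfaces and logarithmic pluricanonical maps}, Math. Ann. 254 (1980).

\bibitem{Wei} C. Wei, \emph{Logarithmic Kodaira dimension and zeros of holomorphic log-one-forms}, arXiv:1711.05854.

\bibitem{Yau} S.-T. Yau, \emph{Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. USA 74 (1977).

\bibitem{Zh} Q. Zhang, \emph{Global holomorphic one-forms on projective manifolds with ample canonical bundles}, J. Algebraic Geom. 6 (1997).

\end{thebibliography}

\end{document}
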